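\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scF}{\mathcal{F}}
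\newcommand{\scM}{\mathcal{M}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scV}{\mathcal{V}}

\title[Resolutions of sectional genus zero]
{On tilting bundles and quiver moduli
for resolutions of sectional genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Ishii and Ueda \cite{IU1} showed that the quiver with relations of a
non-degenerate dimer model has a crepant resolution of a toric threefold
as its moduli space of stable representations.
When the dimer model is consistent,
the tautological bundle is tilting
and the path algebra is a non-commutative crepant resolution, or NCCR
\cite{Broomhead, IU2}.
One would like to know which resolutions in higher dimensions
have these three properties:
to carry a tilting bundle,
to be the moduli space of stable modules over its endomorphism algebra,
and to give an NCCR.
For fibers of dimension at most one, the tilting bundle and the NCCR
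are due to Van den Bergh \cite{VdB1}
and the moduli description to Karmazyn \cite{Karmazyn}.
For fibers of dimension at most $r$,
Toda and Uehara \cite{TU} constructed a tilting generator
from a globally generated ample line bundle $L$ satisfying
\begin{equation} \label{eq:TU}
 H^p(\scO_X) = 0 \quad (p > 0), \qquad
 H^p(L^{-j}) = 0 \quad (p \ge 2, \ 0 < j < r),
\end{equation}
under a further assumption on the categories in their induction,
which they verified for $r = 2$.

This paper proves all three properties for fibers of any dimension
under one condition, which we call {\em sectional genus zero}:
general linear sections of $X$ have no higher cohomology of the structure sheaf
(see Theorem \ref{th:main}).
This condition is weaker than \eqref{eq:TU},
and no further assumption is needed.
We also prove that NCCRs can be glued along partial resolutions of this kind,
so that the construction can be iterated.
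As a consequence, in any dimension,
an NCCR of a Gorenstein toric singularity
extends over certain unimodular corners added to its polytope.

Van den Bergh conjectured that every Gorenstein toric singularity has an NCCR
\cite{VdB3}; see \cite{HN, MS, SVdB} for the known cases.
We do not settle this conjecture, even in dimension four.
Our contribution to it is limited to the inductive step just described.

The tilting bundle is a sum of iterated syzygy bundles.
On a projective space these are the bundles $\Omega^j(j)$ of Beilinson \cite{Beilinson},
and similar bundles occur in the resolutions of the diagonal
by Kapranov \cite{Kapranov} and Kawamata \cite{Kawamata}.
We control them by Mumford's regularity argument \cite{Mumford}.
Tilting bundles are known to realize a variety
as a connected component of a quiver moduli space \cite{BP, Karmazyn};
the work in \S \ref{section:moduli} is to exclude other components.
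The gluing in \S \ref{section:gluing} is modeled on
the silting reduction of Iyama and Yang \cite{IY}.

\section{Tilting bundles and quivers} \label{section:def}

All schemes are separated and of finite type over $\bC$,
and modules are right modules.
Let $f : X \to \Spec R$ be a projective morphism
with $X$ non-empty and connected.
We do not assume that $X$ is smooth.

A vector bundle $T$ is a {\em generator} if $\RHom(T, F) = 0$ implies $F = 0$
for $F \in D(\Qcoh X)$.
It is {\em tilting} if moreover $\Ext^p(T, T) = 0$ for $p > 0$.
In this case $A = \End(T)$ is finite over $R$, and
$$
 \Phi = \RHom(T, -) : D^b(\coh X) \to D^b(\module A)
$$
is an $R$-linear equivalence
with inverse $- \otimes^{\mathbf{L}}_A T$ (see \cite[\S 3]{TU}).
If $L$ is ample and globally generated
and the fibers of $f$ have dimension at most $r$, then
\begin{equation} \label{eq:generator}
 \scO_X \oplus L \oplus \dots \oplus L^{r}
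\end{equation}
is a generator \cite[Lemma 3.2.2]{VdB1}.

Suppose that $T = M_0 \oplus \dots \oplus M_n$ with $M_0 = \scO_X$.
Let $e_j \in A$ be the projector to $M_j$ and $r_j$ the rank of $M_j$.
Since $A$ is a finitely generated $\bC$-algebra,
it is the path algebra of a finite quiver with relations
on the vertices $0, \dots, n$.
The {\em dimension vector} of a module $V$ is $(\dim V e_j)_j$.
Put
$$
 \theta(V) = \sum_{j \ge 1} \dim V e_j
   - \Big( \sum_{j \ge 1} r_j \Big) \dim V e_0.
$$
A module $V$ with dimension vector $(r_0, \dots, r_n)$
is {\em $\theta$-stable} in the sense of King \cite{King}
if $\theta(S) > 0$ for every submodule $0 \ne S \subsetneq V$.
As $r_0 = 1$, this holds if and only if $V$ is generated by $V e_0$.
Let $\scM_\theta$ be the fine moduli space of such modules.
It represents flat families of them,
up to tensoring with line bundles on the base.

Let $S$ be a normal Gorenstein domain.
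A reflexive module $M$ {\em gives an NCCR} of $S$
if $\End_S(M)$ is maximal Cohen--Macaulay and of finite global dimension
\cite{VdB2}.
This property localizes,
and the global dimension is then at most $\dim S$.
We call the NCCR {\em pointed} if $S$ is a direct summand of $M$.
We need the following special case of mutation.

\begin{lmm}[{Iyama--Wemyss \cite[Theorem 6.10]{IW}}] \label{lemma:IW}
Let $S$ be local, and let $N'$ be the kernel of a surjection
from a finite free module to $N$.
If $S \oplus N$ gives an NCCR, then so does $S \oplus N'$.
\end{lmm}

A projective birational morphism $f : X \to \Spec R$
of normal Gorenstein varieties is {\em crepant}
if $f^* \omega_R \cong \omega_X$, or equivalently $f^! R \cong \scO_X$.

\section{Regular sheaves and syzygy bundles} \label{section:syzygy}

Fix a globally generated ample line bundle $L$ on $X$,
and write $F(j) = F \otimes L^j$.

\begin{dfn}
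A coherent sheaf $F$ is {\em regular} if
$$
 H^p(X, F(-j)) = 0 \quad \text{for all } p > j \ge 0.
$$
The pair $(X, L)$ has {\em sectional genus zero} if $\scO_X$ is regular.
\end{dfn}

This is $1$-regularity in the sense of Mumford.
Condition \eqref{eq:TU} implies sectional genus zero,
because $H^p$ vanishes for $p > r$.
In particular, when the fibers have dimension at most one,
sectional genus zero only says that $H^1(\scO_X) = 0$.

\begin{lmm} \label{lemma:section}
Assume that $H^p(\scO_X) = 0$ for $p > 0$,
and let $D$ be an effective Cartier divisor with $\scO_X(D) \cong L$.
Then $\scO_X$ is regular if and only if $\scO_D$ is regular.
\end{lmm}

\begin{proof}
Consider the sequences
$0 \to L^{-j-1} \to L^{-j} \to L^{-j}|_D \to 0$.
The group $H^p(L^{-j}|_D)$ lies between $H^p(L^{-j})$ and $H^{p+1}(L^{-j-1})$,
which gives one implication.
The group $H^p(L^{-j-1})$ lies between $H^{p-1}(L^{-j}|_D)$ and $H^p(L^{-j})$,
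which gives the other by induction on $j$.
\end{proof}

Choose a finite-dimensional space $W \subset H^0(L)$ which generates $L$.
By repeating Lemma \ref{lemma:section} until the intersection is empty,
one sees that $(X, L)$ has sectional genus zero
if and only if the structure sheaves of $X$
and of all intersections of general members of $|W|$
have no higher cohomology.
This explains the name.

\begin{lmm} \label{lemma:mumford}
If $F$ is regular, then $F(1)$ is regular and globally generated.
\end{lmm}

\begin{proof}
The Koszul complex of $W \otimes \scO_X \to L$ is locally split exact.
For each $m$ it gives a finite resolution of $F(m+1)$
whose $i$-th term is $\bigwedge^{i+1} W \otimes F(m-i)$.
Take $m = 0$.
Since $H^{p+i}(F(-i)) = 0$ for $p > 0$ and $i \ge 0$,
we get $H^p(F(1)) = 0$ for $p > 0$.
The other conditions for $F(1)$ are among those for $F$.
Hence $F(m)$ is regular for all $m \ge 0$.

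Now let $m \ge 1$.
The regularity of $F(m-1)$ gives $H^i(F(m-i)) = 0$ for $i \ge 1$,
so that $W \otimes H^0(F(m)) \to H^0(F(m+1))$ is surjective.
Therefore
$$
 W^{\otimes m} \otimes H^0(F(1)) \to H^0(F(m+1))
$$
is surjective.
For large $m$ the sheaf $F(m+1)$ is globally generated.
Thus $H^0(F(1)) \otimes L^m \to F(m+1)$ is surjective,
and $F(1)$ is globally generated.
\end{proof}

For the rest of this section and in \S \ref{section:moduli},
assume that $(X, L)$ has sectional genus zero.

\begin{lmm} \label{lemma:syzygy}
There are regular vector bundles $M_0 = \scO_X, M_1, M_2, \dots$
and exact sequences
\begin{equation} \label{eq:syzygy}
 0 \to M_{j+1} \to \scO_X^{\oplus N_{j+1}} \to M_j(1) \to 0.
\end{equation}
\end{lmm}

\begin{proof}
Suppose that $M_j$ has been constructed.
Choose generators of the finite $R$-module $H^0(M_j(1))$.
By Lemma \ref{lemma:mumford} they define a surjection
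as in \eqref{eq:syzygy}, and its kernel $M_{j+1}$ is locally free.

We have $H^1(M_{j+1}) = 0$,
since the surjection is surjective on sections and $H^1(\scO_X) = 0$.
For $p \ge 2$ we have $H^p(M_{j+1}) \cong H^{p-1}(M_j(1)) = 0$
by Lemma \ref{lemma:mumford}.
Finally, for $p > i \ge 1$ the group $H^p(M_{j+1}(-i))$ lies between
$H^{p-1}(M_j(1-i))$ and $H^p(L^{-i})$, both of which vanish.
\end{proof}

\begin{lmm} \label{lemma:ext}
If $F$ is regular, then $M_j^\vee \otimes F$ is regular for every $j$.
\end{lmm}

\begin{proof}
The case $j = 0$ is the hypothesis.
By \eqref{eq:syzygy} there is an exact sequence
$$
 H^p(F(-i))^{\oplus N_{j+1}} \to \Ext^p(M_{j+1}, F(-i))
   \to \Ext^{p+1}(M_j, F(-i-1)).
$$
For $p > i \ge 0$ the first term vanishes by hypothesis
and the last by induction.
\end{proof}

Fix an integer $n$ greater than the dimension of every fiber of $f$, and put
\begin{equation} \label{eq:T}
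 T = M_0 \oplus M_1 \oplus \dots \oplus M_n.
\end{equation}

\begin{prp} \label{prop:tilting}
The bundle $T$ is tilting,
and $M_0 \oplus \dots \oplus M_{n-1}$ is already a generator.
\end{prp}

\begin{proof}
Lemmas \ref{lemma:syzygy} and \ref{lemma:ext} give
$\Ext^p(M_i, M_j) = 0$ for $p > 0$.
By \eqref{eq:syzygy}, the bundles $M_0, \dots, M_{j+1}$
generate the same thick subcategory as $\scO_X, M_0(1), \dots, M_j(1)$.
By induction, this is the thick subcategory generated by
$\scO_X, L, \dots, L^{j+1}$.
The claim now follows from \eqref{eq:generator}.
\end{proof}

The last summand of $T$ is kept only because it shortens the next proof.

\begin{rem}
One cannot replace $L$ by several line bundles.
A general divisor of degree $(1,1,1,1)$ in $(\bP^1)^4$
and all its intersections with general fibers of the four projections
have no higher cohomology of the structure sheaf.
But this divisor is the blow-up of $(\bP^1)^3$ along an elliptic curve.
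Hence $h^{1,2} \ne 0$, and it has no tilting bundle by \cite{BH}.
\end{rem}

\section{Stable modules and points} \label{section:moduli}

Let $A = \End(T)$ for the bundle $T$ in \eqref{eq:T},
and use the notation of \S \ref{section:def}.
For a closed point $x \in X$,
the module $\Phi(\scO_x)$ is the fiber of $T^\vee$ at $x$.
The inclusion $M_j \to \scO_X^{\oplus N_j}$ is injective on fibers,
so this module is generated by its component at the vertex $0$.
Hence it is $\theta$-stable.

\begin{lmm} \label{lemma:points}
Every $\theta$-stable module $V$ with dimension vector $(r_0, \dots, r_n)$
is isomorphic to $\Phi(\scO_x)$ for a closed point $x \in X$.
\end{lmm}

\begin{proof}
Let $0 \le j < n$, and let $G$ be a complex such that $\Phi(G)$ is a module.
The sequence \eqref{eq:syzygy} gives a triangle
\begin{equation} \label{eq:triangle}
 \RHom(M_j, G(-1)) \to \RHom(\scO_X, G)^{\oplus N_{j+1}}
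   \to \RHom(M_{j+1}, G),
\end{equation}
whose last two terms lie in degree zero.
Thus $\RHom(M_j, G(-1))$ lies in degrees $0$ and $1$.

Put $F = \Phi^{-1}(V)$.
Taking $G = F$ in \eqref{eq:triangle}, we obtain
\begin{equation} \label{eq:euler}
 \chi(M_j, F(-1)) = N_{j+1} - r_{j+1} = r_j = \chi(M_j, F).
\end{equation}
For $j = 0$, this shows that there is a non-zero morphism $w : L \to F$.
By \eqref{eq:triangle} again, the map
$\Hom(L, F) \to \Hom(\scO_X, F)^{\oplus N_1}$ is injective.
Hence there is a section $s : \scO_X \to L$ such that $u = w \circ s$ is non-zero.
The morphism $u$ spans $\Hom(\scO_X, F) = V e_0$,
so $\Phi(u) : e_0 A \to V$ is surjective by stability.
Complete $u$ to a triangle
$$
 I \to \scO_X \xrightarrow{u} F.
$$
Then $\Phi(I)$ is the kernel of $\Phi(u)$, and in particular a module.

Let $C$ be the Koszul complex $L^{-1} \xrightarrow{s} \scO_X$,
placed in degrees $-1$ and $0$.
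By the first paragraph,
both $\RHom(M_j, F \otimes C)$ and $\RHom(M_j, I \otimes C)$
lie in degrees $-1$ and $0$.
Multiplication by $s$ is null-homotopic on $C$,
and $u$ factors through $s$, so that $u \otimes C = 0$.
It follows that $F \otimes C[-1]$ is a direct summand of $I \otimes C$.
Therefore $\RHom(M_j, F \otimes C)$ also lies in degrees $-2$ and $-1$,
and is concentrated in degree $-1$.
Its Euler characteristic is zero by \eqref{eq:euler}, so it vanishes.
As this holds for all $j < n$,
Proposition \ref{prop:tilting} gives $F \otimes C = 0$.

The support of $F$ is thus contained in the affine open set where $s \ne 0$.
It is also contained in finitely many fibers of $f$,
because $V$ has finite length over $R$.
Being both complete and affine, it is finite.
Since $\RHom(\scO_X, F) = \bC$, the complex $F$ is a sheaf of length one.
\end{proof}

\begin{prp} \label{prop:moduli}
The family $T^\vee$ induces an isomorphism of schemes $X \cong \scM_\theta$.
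\end{prp}

\begin{proof}
Let $\scV$ be a flat family of $\theta$-stable modules over $S = \Spec B$.
It suffices to show that $\scV$ is the pull-back of $T^\vee$
by a unique morphism $S \to X$, up to a line bundle on $S$.

The pull-back of $T$ to $X \times S$ is tilting over $R \otimes B$.
Let $\scF \in D^b(\coh (X \times S))$ be the complex corresponding to $\scV$.
By Lemma \ref{lemma:points}, its derived restriction
over each closed point of $S$ is a sheaf of length one.
Hence $\scF$ is a sheaf, flat over $S$ \cite[Lemma 4.3]{Bridgeland}.

Let $Z$ be the scheme-theoretic support of $\scF$.
The ring $R \otimes B$ acts on $\scV$, and hence on $\scF$,
through a quotient which is finite over $B$.
So $Z$ is proper over $S$.
Its fibers are single points, so it is finite over $S$.
The push-forward of $\scF$ to $S$ is the line bundle $\scV e_0$,
on which $\scO_Z$ acts faithfully.
Therefore $Z \to S$ is an isomorphism,
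and $\scF$ is a line bundle on the graph of a morphism $\phi : S \to X$.
This gives $\scV \cong \phi^* T^\vee \otimes \scV e_0$.
Conversely, the complex corresponding to $\phi^* T^\vee$
is the structure sheaf of the graph of $\phi$, which proves uniqueness.
\end{proof}

\section{Gluing non-commutative crepant resolutions} \label{section:gluing}

The result of this section applies to any tilting bundle,
not only to the one in \eqref{eq:T}.

\begin{prp} \label{prop:gluing}
Let $f : X \to \Spec R$ be crepant,
and let $T$ be a tilting bundle on $X$ having $\scO_X$ as a direct summand.
Assume that $X$ is smooth, or that its singular locus $Z$ is contained
in an affine open set $U$ whose coordinate ring has a pointed NCCR.
Then $R$ has a pointed NCCR.
\end{prp}

\begin{proof}
Put $d = \dim X$.
The closed subset $Z$ is affine, since it lies in $U$.
A quasi-coherent sheaf supported on $Z$ therefore has no higher cohomology,
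and it is zero if it has no sections.

Choose a coherent sheaf $N$ on $X$ such that
$\scO_{X,x} \oplus N_x$ gives an NCCR for every $x \in Z$.
To do so, extend the given module from $U$ in any way;
take $N = 0$ if $X$ is smooth.
After twisting by an ample line bundle,
we may assume that $\Ext^p(T, N) = 0$ for $p > 0$.
A resolution of the module $\Phi(N)$ by finite free modules
then corresponds to an exact sequence
$$
 \dots \to T_2 \to T_1 \to T_0 \to N \to 0,
$$
in which each $T_i$ is a finite sum of copies of $T$.
Fix $k > 2d$, and let $K$ be the image of $T_k \to T_{k-1}$.
Put
$$
 V = T \oplus K, \qquad \scA = \sEnd(V).
$$
The sheaf $K$ is maximal Cohen--Macaulay, and is locally free outside $Z$.
By Lemma \ref{lemma:IW}, applied $k$ times,
$V_x$ gives an NCCR for every $x \in Z$.
Thus $\scA$ is maximal Cohen--Macaulay,
and its stalks have global dimension at most $d$.

We first show that $H^p(\scA) = 0$ for $p > 0$.
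The complex $\Phi(K)$ is the $k$-th syzygy module of $\Phi(N)$,
so that $\Ext^p(T, K) = 0$.
Since $X$ is Gorenstein, we have
$\sExt^q(K, \scO_X) = 0$ for $q > 0$ and $\sExt^q(N, T) = 0$ for $q > d$.
Together with dimension shifting, this gives
$$
 H^p(K^\vee \otimes T) = \Ext^p(K, T) = \Ext^{p+k}(N, T) = 0.
$$
It remains to treat $\sEnd(K)$.
Consider the morphism
$$
 \big[\, \dots \to K^\vee \otimes T_{k+1} \to K^\vee \otimes T_k \,\big]
   \longrightarrow \sEnd(K),
$$
where $K^\vee \otimes T_k$ is in degree zero.
The terms of the source have no higher cohomology,
so the source has no hypercohomology in positive degrees.
The morphism is a quasi-isomorphism outside $Z$.
Its cone therefore has cohomology sheaves in non-positive degrees,
all supported on $Z$,
and has no hypercohomology in positive degrees either.
Hence $H^p(\sEnd(K)) = 0$.

Put $\Lambda = H^0(\scA)$ and $M = H^0(V)$.
The trace pairing identifies $\scA$ with $\scA^\vee$ outside $Z$,
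and hence everywhere, since both sheaves are reflexive.
Grothendieck duality and $f^! R \cong \scO_X$ give
$$
 \RHom_R(\Lambda, R) \cong \RHom_X(\scA, \scO_X)
   \cong \mathrm{R}\Gamma(\scA) = \Lambda.
$$
So $\Lambda$ is a maximal Cohen--Macaulay $R$-module.
As $\scO_X$ is a summand of $V$,
the module $M$ is a summand of $\Lambda$ and has $R$ as a summand.
In particular, $M$ is reflexive.
The map $\Lambda \to \End_R(M)$ is a map of reflexive modules.
It is an isomorphism over the locus where $f$ is an isomorphism,
whose complement has codimension at least two.
Hence $\Lambda \cong \End_R(M)$.

It remains to bound the global dimension of $\Lambda$.
We claim that the compact object $\scA$ generates $D(\Qcoh \scA)$.
Suppose that $\mathrm{R}\Gamma(G) = 0$,
and let $e \in \Lambda$ be the projector to $T$.
The complex $G e$ of $\sEnd(T)$-modules has the form $T^\vee \otimes G'$,
and $\RHom(T, G') = 0$.
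So $G e = 0$.
Outside $Z$ we have $\scA e \scA = \scA$,
so the cohomology sheaves of $G$ are supported on $Z$.
Their spaces of sections are the cohomology groups of $\mathrm{R}\Gamma(G)$,
which vanish.
Thus $G = 0$, as claimed.
By \cite{Keller}, the functor $\mathrm{R}\Gamma$ is therefore an equivalence
from $D(\Qcoh \scA)$ to the derived category of all $\Lambda$-modules.

Let $E$ be a finitely generated $\Lambda$-module,
and put $G = E \otimes^{\mathbf{L}}_\Lambda \scA$.
This complex has coherent cohomology in non-positive degrees.
The complex $\mathrm{R}\Gamma(\tau_{<-d} G)$ lies in negative degrees,
so its morphism to $\mathrm{R}\Gamma(G) = E$ is zero.
Hence $\tau_{<-d} G \to G$ is zero, and $G$ lies in degrees $-d, \dots, 0$.
Between coherent $\scA$-modules, $\Ext^p$ vanishes for $p > 2d$
by the local-to-global spectral sequence.
Therefore $\Ext^p_\Lambda(E, E') = 0$ for $p > 3d$
and all finitely generated $E$ and $E'$.
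\end{proof}

\section{Corners of lattice polytopes} \label{section:toric}

For an $m$-dimensional lattice polytope $\Delta \subset \bR^m$,
let $R_\Delta$ be the semigroup ring of the dual cone of
$\Cone(\Delta \times \{1\})$.
It is a normal Gorenstein domain of dimension $m+1$.

Let $\Delta'$ be such a polytope and $v$ a lattice point outside it,
and let $\Delta$ be the convex hull of $\Delta'$ and $v$.
For a facet $F$ of $\Delta'$,
let $\ell_F$ be the primitive integral affine function
which vanishes on $F$ and is non-negative on $\Delta'$.
The facet is {\em visible} if $\ell_F(v) < 0$.
We call $v$ a {\em unimodular corner} if
each visible facet spans a unimodular simplex together with $v$.
These simplices and $\Delta'$ then subdivide $\Delta$,
and the subdivision defines a proper birational toric morphism
$$
 f : X \to \Spec R_\Delta.
$$
Let $D \subset X$ be the toric divisor of $v$, and put $L = \scO_X(D)$.

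\begin{lmm} \label{lemma:corner}
Let $v$ be a unimodular corner.
Then $L$ is a globally generated ample line bundle, $f$ is crepant,
and the singular locus of $X$ is contained in
the affine open set $\Spec R_{\Delta'}$.
\end{lmm}

\begin{proof}
The chart of $\Delta'$ is the complement of $D$,
and the other maximal charts are smooth.
So $D$ is Cartier, and the last assertion holds.
For a visible facet $F$ we have $\ell_F(v) = -1$.
Hence the character of $\ell_F$ is a section of $L$,
and it is non-zero exactly on the chart of the simplex spanned by $F$ and $v$.
The constant function $1$ is a section of $L$
which is non-zero exactly on the chart of $\Delta'$.
These affine charts cover $X$, so $L$ is globally generated and ample.
All primitive ray generators of the fan have height one,
so $X$ is Gorenstein and $f$ is crepant.
\end{proof}

\begin{prp} \label{prop:corner}
For a unimodular corner $v$,
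the pair $(X, L)$ has sectional genus zero in each of the following cases:
\begin{enumerate}
\item Every face of $\Delta'$ which meets the interior of $\Delta$
has dimension at least $m-2$.
\item There are vertices $u_0, \dots, u_k, w_1, \dots, w_{m-k}$ of $\Delta'$,
with $k \ge 1$, such that the visible facets are the $k+1$ simplices
obtained from this list by omitting one $u_i$, and
$$
 v + u_0 + \dots + u_k = a_1 w_1 + \dots + a_{m-k} w_{m-k}
$$
holds in $\bZ^m \times \bZ$ at height one, with all $a_i \ge 0$.
\end{enumerate}
\end{prp}

\begin{proof}
The fans of $X$ and $D$ have convex support,
so $\scO_X$ and $\scO_D$ have no higher cohomology
\cite[Theorem 9.2.3]{CLS}.
By Lemma \ref{lemma:section}, it suffices to show that $\scO_D$ is regular.

The fiber of $f|_D$ over the torus-fixed point has the largest dimension.
It is the union of the complete orbit closures in $D$.
These correspond to the simplices spanned by $v$ and a proper face $\tau$ of $\Delta'$
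which meets the interior of $\Delta$, and have dimension $m - 1 - \dim \tau$.
In case (1) the fibers of $f|_D$ thus have dimension at most one,
and $H^1(\scO_D) = 0$ is the only condition to check.

In case (2) the relation shows that $D$ is the total space of
$\bigoplus_i \scO_{\bP^k}(-a_i)$,
and that $L|_D$ is the pull-back of $\scO_{\bP^k}(1)$.
So $H^p(L^{-j}|_D)$ is a sum of groups $H^p(\bP^k, \scO(l-j))$ with $l \ge 0$.
For $p > 0$ these vanish unless $p = k < j$.
\end{proof}

For $m = 3$, case (1) only asks that no vertex of $\Delta'$
become an interior point of $\Delta$.

Propositions \ref{prop:tilting}, \ref{prop:moduli} and \ref{prop:gluing},
together with Lemma \ref{lemma:corner} and Proposition \ref{prop:corner},
prove the main result.

\begin{thm} \label{th:main}
Let $f : X \to \Spec R$ be a projective morphism with $X$ connected,
and let $L$ be a globally generated ample line bundle on $X$ such that
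$H^p(X, L^{-j}) = 0$ for all $p > j \ge 0$.
\begin{enumerate}
\item The sum $T$ of syzygy bundles in \eqref{eq:T} is a tilting bundle.
\item The scheme $X$ is the fine moduli space $\scM_\theta$
of stable modules over $\End(T)$, with tautological bundle $T^\vee$.
\item Suppose that $f$ is crepant.
If $X$ is smooth, or if its singular locus lies in
an affine open set with a pointed NCCR,
then $R$ has a pointed NCCR.
\end{enumerate}
In particular, if $R_{\Delta'}$ has a pointed NCCR
and $\Delta$ is obtained from $\Delta'$ by successively adding corners
as in Proposition \ref{prop:corner},
then $R_\Delta$ has a pointed NCCR.
\end{thm}

We end with a family which is not covered by \eqref{eq:TU}.
Let $m \ge 2$, and let $X$ be the variety of triples $(Q, P, [z])$,
where $Q$ is a symmetric $m \times m$ matrix,
$P$ is an $(m-2) \times m$ matrix,
and $[z] \in \bP^{m-1}$ satisfies $P z = 0$ and $z^t Q z = 0$.
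It is a vector bundle over $\bP^{m-1}$,
and its canonical bundle is trivial by adjunction.
The Stein factorization of $(Q, P, [z]) \mapsto (Q, P)$ makes it
a crepant resolution of the hypersurface
$$
 y^2 = \det \begin{pmatrix} Q & P^t \\ P & 0 \end{pmatrix},
$$
with fiber $\bP^{m-1}$ over the origin.
The $i$-th term of the Koszul resolution of $\scO_X$
is a sum of copies of $\scO(-i)$ and $\scO(-i-1)$.
For $L = \scO(1)$, it follows that $H^p(L^{-j}) = 0$ for $p > j \ge 0$.
The differentials vanish at the origin,
so the same resolution shows that $H^j(L^{-j}) \ne 0$ for $1 \le j \le m-2$.
Thus \eqref{eq:TU} fails for $m \ge 4$,
whereas Theorem \ref{th:main} gives
a tilting bundle, a quiver moduli description and an NCCR for every $m$.

\end{document}
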